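\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
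\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Shuffle ideals and the sizes of Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\ell$-dimensional invariant subspaces of a nilpotent matrix are cut
out of the Grassmannian by linear forms called \emph{shuffle equations}.
Muthiah, Weekes, and Yacobi conjectured that these forms and the Pl\"ucker
relations generate a radical ideal. Hahn, Nebe, Stanojkovski, and Sturmfels
found a counterexample of size~$8$. We determine all matrices for which the
conjecture is true. Over any field, if the largest Jordan block has size
$n$, then the ideal is radical for every $\ell$ if and only if at most one
Jordan block has size different from $1$, $n-1$, and $n$. For all other
matrices the scheme of the ideal is non-reduced when $\ell=n$.
\end{abstract}

\maketitle
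\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection*{Motivation}
Let $T$ be a nilpotent operator on a finite-dimensional vector space $V$
over a field $\K$, and let $\lambda=(\lambda_1\ge\dots\ge\lambda_r)$ be the
sizes of its Jordan blocks. The $T$-invariant subspaces of dimension $\ell$
form an algebraic subset of the Grassmannian $\Gr(\ell,V)$, whose topology
was studied by M.~Shayman~\cite{shayman}. The equations expressing
$TU\subseteq U$ usually define a non-reduced scheme, but there is a natural
way to strengthen them. A subspace $U$ is invariant if and only if its
Pl\"ucker vector $\omega=\omega_U$ satisfies
\begin{equation}\label{eq:shuffle}
\ext^\ell(1+sT)\,\omega=\omega
\end{equation}
identically in $s$. Comparing coefficients of $s$ gives linear equations in
the Pl\"ucker coordinates, the \emph{shuffle equations}. Together with the
ideal of the Grassmannian they generate the \emph{shuffle ideal}
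$I_{\lambda,\ell}$.

D.~Muthiah, A.~Weekes, and O.~Yacobi~\cite[Section~7]{MWY1} conjectured
that the scheme of $I_{\lambda,\ell}$ is reduced and that the ideal is
saturated, so that it is radical. M.~A.~Hahn, G.~Nebe, M.~Stanojkovski, and
B.~Sturmfels~\cite{HNSS} tested this by computer for $\dim V\le8$. They
found exactly one failure, at $\lambda=(4,2,2)$ and $\ell=4$. This leaves
the problem of deciding for which Jordan types the conjecture is true. The
purpose of this paper is to solve that problem.

\subsection*{Results}
Theorem~\ref{thm:main} shows that, over any field, \emph{the ideal
$I_{\lambda,\ell}$ is radical for all $\ell$ if and only if at most one
part of $\lambda$ satisfies $2\le\lambda_i\le\lambda_1-2$.} In other words,
the conjecture holds precisely for the types
\[
(n,\dots,n,\ n-1,\dots,n-1,\ c,\ 1,\dots,1),
\]
where any group of parts after the first may be absent. The same condition
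is equivalent to the reducedness of all the associated schemes. For an
individual $\ell\le\lambda_1$, the ideal is radical if and only if at most
one part lies between $2$ and $\ell-2$ (Corollary~\ref{cor:fixed}).

The necessity of the condition comes from one explicit tangent vector. For
its sufficiency, we regard the dual of the degree $m$ part of the quotient
ring as a space of semi-invariants of $\GL_m(\K[t]/(t^n))$. This group is
the stabilizer of a point in the open orbit $Z^\circ$ of a variety $Z$ of
quiver representations. A semi-invariant therefore gives a covariant on
$Z^\circ$. If this covariant extends to $Z$ after multiplication by a
semi-invariant unit, then it is a combination of determinants, and each
determinant comes from an invariant subspace.

In general no single unit removes all the poles. The main step is thus a
partial fraction decomposition: every covariant is a sum of covariants
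whose poles can be removed (Theorem~\ref{thm:sum}). There may be $2^n-2$
divisors in $Z\setminus Z^\circ$, but the condition on $\lambda$ implies
that only six of them matter. We deduce that the modules of covariants in
the decomposition, and their relevant intersections, come from
Cohen--Macaulay modules on $Z$. A depth argument then reduces the
decomposition to a calculation with monomials.

\subsection*{Shuffle equations and nilpotent orbits}
Two lines of earlier work are relevant here, namely (1) the equations of
the affine Grassmannian and (2) the normality of nilpotent orbit closures.

(1) The shuffle equations were introduced by V.~Kreiman, V.~Lakshmibai,
P.~Magyar, and J.~Weyman~\cite{KLMW} for the affine Grassmannian of a
special linear group. This corresponds to Jordan blocks of equal size. In
that case the scheme of $I_{\lambda,\ell}$ is reduced by~\cite{MWY2}, where
Frobenius splitting is used to prove a conjecture of G.~Pappas and
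M.~Rapoport~\cite{PR}. J.~Weyman~\cite{weyman} had proved their conjecture
in characteristic zero. Radicality of the homogeneous ideal for equal
blocks is stated as a conjecture in~\cite{MWY1,HNSS}. Our proof does not
use the results on equal blocks.

(2) The variety $Z$ was introduced by H.~Kraft and C.~Procesi~\cite{KP} to
prove that closures of conjugacy classes of matrices are normal.
S.~Donkin~\cite{donkin} extended their proof to positive characteristic by
means of good filtrations, and we follow his method. We also use the
theorem of C.~De~Concini and E.~Strickland on varieties of
complexes~\cite{DCS}, and that of M.~Domokos and A.~N.~Zubkov on
semi-invariants of quivers~\cite{DZ}.

\subsection*{Organization}
In Section~\ref{sec:shuffle} we exhibit the non-reduced schemes and
translate radicality into a statement on semi-invariants.
Section~\ref{sec:KP} describes the divisors in $Z\setminus Z^\circ$ and
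constructs Cohen--Macaulay fractional ideals supported on them. The goal of
Section~\ref{sec:covariants} is the decomposition of covariants. In
Section~\ref{sec:radical} we deduce the classification.

\section{Invariant subspaces and shuffle ideals}\label{sec:shuffle}
In this section we fix notation, prove the negative half of the
classification, and reformulate the positive half.

We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. Let $J_j=\K[t]/(t^j)$. We
identify $V$ with $\bigoplus_iJ_{\lambda_i}$ and $T$ with multiplication by
$t$. Let $R_{\lambda,\ell}$ be the quotient of the polynomial ring on
$\ext^\ell V$ by $I_{\lambda,\ell}$, and let
$X_{\lambda,\ell}=\Proj R_{\lambda,\ell}$. Both are defined over the prime
field, which is perfect. Their reducedness is therefore unaffected by field
extensions, and we assume from now on that $\K$ is algebraically closed.

\begin{proposition}\label{prop:nonreduced}
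Suppose that $\lambda$ has three parts $a,b,c$ with $a\ge\ell$ and
$2\le c\le b\le\ell-2$. Then $X_{\lambda,\ell}$ is not reduced.
\end{proposition}
\begin{proof}
Let $\epsilon^2=0$, and consider the following vectors in
$(J_a\oplus J_b\oplus J_c)\otimes\K[\epsilon]$:
\[
u=(t^{a-\ell+1}-\epsilon t^{a-\ell},\,1,\,0),\qquad
y=(0,\,0,\,t^{c-1}+\epsilon t^{c-2}).
\]
The vectors $u,tu,\dots,t^{\ell-2}u,y$ are independent modulo $\epsilon$,
so they span a $\K[\epsilon]$-point $U_\epsilon$ of $\Gr(\ell,V)$. Since
$b\le\ell-2$, we have
\[
ty=\epsilon y\qquad\text{and}\qquad
t^{\ell-1}u=-\epsilon t^{\ell-2}u\neq0.
\]
Thus $U_\epsilon$ is invariant, and $1+sT$ acts on it with determinant
$(1+s\epsilon)(1-s\epsilon)=1$. Hence $U_\epsilon$ is a point of
$X_{\lambda,\ell}$.

Let $X'\subseteq X_{\lambda,\ell}$ be the open set where the projection
$U\to J_b\oplus J_c$ has rank at least $b+1$. It contains $U_\epsilon$. A
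cyclic submodule of $J_b\oplus J_c$ has dimension at most $b$. So no closed
point $U$ of $X'$ is a cyclic module, and therefore $t^{\ell-1}U=0$. The
map $t^{\ell-1}$ from the tautological bundle to $V\otimes\cO_{X'}$
vanishes at every closed point, but not at $U_\epsilon$. Hence $X'$ is not
reduced.
\end{proof}

\begin{example}
The smallest instance is $\lambda=(4,2,2)$ and $\ell=4$, the counterexample
of~\cite{HNSS}. Repeated parts are not needed: for $\ell=5$ the proposition
applies to $(5,3,2)$ and to $(5,4,3,2,1)$.
\end{example}

\begin{lemma}\label{lem:truncate}
Let $\mu_i=\min(\lambda_i,\ell)$. Then
$R_{\lambda,\ell}\simeq R_{\mu,\ell}$.
\end{lemma}
\begin{proof}
Embed $\ext^\ell V$ in $V^{\otimes\ell}$ by antisymmetrization, and let
$x_i$ act as $T$ on the $i$-th factor. A solution of~\eqref{eq:shuffle} is
killed by the elementary symmetric polynomials in the $x_i$, hence by each
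$x_i^\ell$. It therefore lies in $\ext^\ell\ker T^\ell$. So
$I_{\lambda,\ell}$ contains the linear equations of this subspace, and
modulo them it is $I_{\mu,\ell}$.
\end{proof}

Fix $n\ge\max(3,\lambda_1)$ and $m\ge1$. The group $\GL_m(J_n)$ acts on
$V\otimes\K^m=V^{\oplus m}$. Let
\[
\Omega_{\ell,m}=\left\{\omega\in\ext^{m\ell}(V\otimes\K^m)\ \middle|\
g\omega=(\det g(0))^\ell\,\omega\text{ for all }g\in\GL_m(J_n)\right\}.
\]
We regard $(\ext^\ell V)^{\otimes m}$ as a subspace of
$\ext^{m\ell}(V^{\oplus m})$. Then $\omega_U^{\otimes m}$ is the Pl\"ucker
vector of $U\otimes\K^m$.

\begin{proposition}\label{prop:dual}
Suppose that, for every $m\ge1$, the space $\Omega_{\ell,m}$ is spanned by
the vectors $\omega_U^{\otimes m}$ with $U$ invariant. Then
$I_{\lambda,\ell}$ is radical.
\end{proposition}
\begin{proof}
Through multiplication, a linear functional on the degree $m$ part of
$R_{\lambda,\ell}$ is an element $\omega\in(\ext^\ell V)^{\otimes m}$.
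Since $\omega$ kills the ideal of the Grassmannian, it is a combination of
vectors $\omega_U^{\otimes m}$ with $U$ arbitrary. So $\GL_m(\K)$ acts on
it by $\det^\ell$. Since $\omega$ kills the multiples of the shuffle
equations, it is fixed by $\mathrm{diag}(1+st,1,\dots,1)$ for all $s\in\K$.

The group generated by these matrices and $\GL_m(\K)$ contains all
invertible diagonal matrices, because polynomials split over $\K$. It then
contains all elementary matrices, because every element of $J_n$ is a sum
of units. Hence it is $\GL_m(J_n)$, and $\omega\in\Omega_{\ell,m}$. By
assumption, $\omega$ is a combination of evaluations at zeros of
$I_{\lambda,\ell}$. A homogeneous nilpotent element of $R_{\lambda,\ell}$
is thus killed by every functional, so it is zero.
\end{proof}

\section{The Kraft--Procesi variety}\label{sec:KP}
Let $W_j=J_j\otimes\K^m$ for $0\le j\le n$, so that $W_0=0$. Let $\A$ be
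the affine space of all tuples of linear maps
\[
a_j:W_j\to W_{j+1},\qquad b_j:W_{j+1}\to W_j\qquad(1\le j\le n-1).
\]
Put $a_0=b_0=0$, and define $Z\subseteq\A$ by the equations
\begin{equation}\label{eq:KP}
a_{j-1}b_{j-1}=b_ja_j\qquad(1\le j\le n-1).
\end{equation}
At a point of $Z$ we let $t$ act on $W_j$ as $a_{j-1}b_{j-1}$. Then all the
maps commute with $t$, and $t^jW_j=0$. We often omit the indices of $a$ and
$b$. Let $N:Z\to\End(W_n)$ record the action of $t$ on $W_n$. The groups
\[
H=\prod_{j=1}^{n-1}\GL(W_j),\qquad G_n=\GL(W_n),\qquad G=H\times G_n
\]
act on $Z$, and $N$ is $H$-invariant. At each point, write the column
lengths of the Jordan type of $N$ as $m+\delta_1\ge\dots\ge m+\delta_n\ge0$.
Note that $\sum\delta_j=0$.

The following is proved in \cite[Sections~3 and~5]{KP}; see~\cite{donkin}
for arbitrary characteristic.

\begin{theorem}[Kraft and Procesi]\label{thm:KP}
The equations~\eqref{eq:KP} form a regular sequence and define a normal
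irreducible variety. The locus in $Z$ where $N$ has a given Jordan type has
codimension at least $\frac12\sum\delta_j^2$.
\end{theorem}

Here $\sum\delta_j^2$ is the codimension of the conjugacy class of $N$ in
the closure of the class of type $(n^m)$.

Let $\zeta\in Z$ be the point where $b_j$ is the natural projection and
$a_j$ is multiplication by $t$. Its stabilizer is the smooth group
$\GL_m(J_n)$, so its orbit $Z^\circ$ is isomorphic to $G/\GL_m(J_n)$. We
see in the proof of Lemma~\ref{lem:normalform} that $Z^\circ$ is the open
set where $N$ has type $(n^m)$.

\begin{notation}
Let $\be_1,\dots,\be_n$ be the standard basis of $\Z^n$. For $\nu\in\Z^n$
and $S\subseteq[n]$, put $\nu(S)=\sum_{i\in S}\nu_i$. Suppose that
$\nu([n])=0$, and set $\nu_{n+1}=0$. The character
$\prod_j(\det g_j)^{\nu_j-\nu_{j+1}}$ of $G$ is trivial on the stabilizer
of $\zeta$, because $\sum_jj(\nu_j-\nu_{j+1})=0$. It defines a unit on
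$Z^\circ$, which we denote by $f^\nu$. We have $f^\nu(\zeta)=1$.
\end{notation}

\subsection{The divisors in $Z\setminus Z^\circ$}
We compute orders of poles on the toric variety
\[
Y=\{(z,\alpha,\beta)\in\K\times\K^n\times\K^n\mid
\alpha_1\beta_1=\dots=\alpha_n\beta_n=z\},
\]
which is familiar from the quiver construction of the $A_{n-1}$ surface
singularity~\cite{kronheimer}. For a point of $Y$, put
\[
\xi_j=\beta_1\cdots\beta_j,\qquad\eta_j=-\alpha_1\cdots\alpha_j,\qquad
\pi_j=\frac{t^j-z^j}{t-z}.
\]
Let $V_j$ be the $\K[t]$-module with generators $u_j,y_j$ and relations
\begin{equation}\label{eq:relations}
(t-z)y_j=\xi_ju_j,\qquad\pi_ju_j=\eta_jy_j.
\end{equation}
It has the basis $u_j,tu_j,\dots,t^{j-2}u_j,y_j$. Define $\K[t]$-linear
maps by
\begin{equation}\label{eq:maps}
\begin{aligned}
a(u_j)&=tu_{j+1},&a(y_j)&=\alpha_{j+1}y_{j+1}+\xi_ju_{j+1},\\
b(u_{j+1})&=u_j,&b(y_{j+1})&=\beta_{j+1}y_j.
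\end{aligned}
\end{equation}
They respect~\eqref{eq:relations}, since $\pi_{j+1}=t\pi_j+z^j$ and
$\xi_j\eta_j=-z^j$. Both composites equal $t$, and $tV_1=0$. Adding $m-1$
copies of the standard representation $(J_1,\dots,J_n)$ gives a morphism
$\iota:Y\to Z$.

Let $\mathbb T\subseteq H$ be the torus that multiplies $y_j$ by $\tau_j$
for $j<n$ and fixes the other basis vectors. Put $\tau_0=\tau_n=1$. Then
$\iota$ is equivariant if $\mathbb T$ multiplies $\alpha_j$ by
$\tau_j/\tau_{j-1}$ and $\beta_j$ by the inverse. In particular,
\begin{equation}\label{eq:weight}
z^d\alpha^\gamma\ \text{ is multiplied by }\
\prod_{j=1}^{n-1}\tau_j^{\gamma_j-\gamma_{j+1}}
\qquad(d\in\Z,\ \gamma\in\Z^n).
\end{equation}

\begin{lemma}\label{lem:normalform}
Every point of $Z$ where $N$ has type $(n^m)$ or $(n^{m-1},n-1,1)$ lies in
$G\cdot\iota(Y)$.
\end{lemma}
\begin{proof}
Let $P$ be a free $J_n$-summand of $W_n$, and let $\psi:W_n\to P$ be a
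$J_n$-linear projection. The map $\psi a^{n-j}$ sends $W_j$ into
$t^{n-j}P$, and it sends $b^{n-j}P$ isomorphically onto this module. Hence
\[
W_j=b^{n-j}P\oplus\ker(\psi a^{n-j}).
\]
This decomposition is compatible with $a$ and $b$, and its first summand is
a sum of standard representations. If $N$ has type $(n^m)$, taking $P=W_n$
shows that the point lies in $Z^\circ$. In either case, taking $P$ of rank
$m-1$ reduces the lemma to $m=1$.

Choose $u_n\in W_n$ with $t^{n-2}u_n\ne0$, and put $u_j=b^{n-j}u_n$.
Applying $a^{n-j}$ shows that $u_j,\dots,t^{j-2}u_j$ are independent.
Complete them to a basis of $W_j$ by a vector $y_j$. Write
$ty_n=zy_n+w(t)u_n$ with $\deg w\le n-2$. After dividing $w$ by $t-z$ and
changing $y_n$, we have $(t-z)y_n=\xi_nu_n$ for a scalar $\xi_n$.

Suppose that $(t-z)y_{j+1}=\xi_{j+1}u_{j+1}$. Since
$a(t^iu_j)=t^{i+1}u_{j+1}$, we can change $y_j$ so that
$a(y_j)=\alpha_{j+1}y_{j+1}+\xi_ju_{j+1}$ for scalars $\alpha_{j+1},\xi_j$.
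Write $b(y_{j+1})=\beta_{j+1}y_j+w(t)u_j$ with $\deg w\le j-2$. Comparing
$ab(y_{j+1})$ with $ty_{j+1}$ gives
\[
w=0,\qquad\alpha_{j+1}\beta_{j+1}=z,\qquad\xi_{j+1}=\beta_{j+1}\xi_j.
\]
Then $ty_j=ba(y_j)=zy_j+\xi_ju_j$, so we can continue down to $j=1$.

Finally, put $\beta_1=\xi_1$ and write $u_1=-\alpha_1y_1$. From $ty_1=0$ we
get $\alpha_1\beta_1=z$. The relation $\pi_ju_j=\eta_jy_j$ holds for $j=1$,
and applying $a$ to it gives the relation for $j+1$. Thus
\eqref{eq:relations} and~\eqref{eq:maps} hold.
\end{proof}

The module $V_n$ is cyclic exactly when $\xi_n\ne0$ or $\eta_n\ne0$, and in
particular when $z\neq0$. So a function $F$ on $Z^\circ$ pulls back along
$G\times Y\to Z$ to a Laurent polynomial in $z,\alpha_1,\dots,\alpha_n$
with coefficients in $\K[G]$. For $S\subseteq[n]$, put
\[
v_S(F)=\min\{d+\gamma(S)\mid z^d\alpha^\gamma\text{ occurs in }F\}.
\]
This is the order of $F$ along $G\times Y_S$, where the divisor
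$Y_S\subseteq Y$ is given by $\alpha_i=0$ for $i\in S$ and $\beta_i=0$ for
$i\notin S$. In particular, $v_S\ge0$ on $\K[Z]$. We use the same notation
for vector-valued functions.

\begin{lemma}\label{lem:valuations}
The valuations $v_S$ have the following properties:
\begin{itemize}
\item[(i)] $v_\emptyset\ge0$ and $v_{[n]}\ge0$ on $\K[Z^\circ]$.
\item[(ii)] The order along any prime divisor of $Z$ contained in
$Z\setminus Z^\circ$ is a positive multiple of some $v_S$.
\item[(iii)] $v_S(f^\nu)=\nu(S)$.
\end{itemize}
\end{lemma}
\begin{proof}
The preimage of $Z\setminus Z^\circ$ in $Y$ is the union of the $Y_S$ with
$S\ne\emptyset,[n]$. This proves~(i). Every Jordan type not covered by
Lemma~\ref{lem:normalform} has $\sum\delta_j^2\ge4$. By
Theorem~\ref{thm:KP}, a divisor as in~(ii) is therefore the closure of some
$G\cdot\iota(Y_S)$. Its local ring is a discrete valuation ring on which
$v_S$ is centered, which proves~(ii). The unit $f^\nu$ pulls back to a
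scalar multiple of a monomial $z^d\alpha^\gamma$ on $Y$. Applying~(i) to
$f^{\pm\nu}$ gives $d=\gamma([n])=0$, and then~\eqref{eq:weight} gives
$\gamma=\nu$.
\end{proof}

\subsection{Cohen--Macaulay fractional ideals}
Call a rational module over a product of general linear groups \emph{good}
if it has a filtration by dual Weyl modules. All our modules have countable
dimension, so this is equivalent to the vanishing of $\Ext^1(\Delta,-)$ for
all Weyl modules $\Delta$. In characteristic zero every module is good. We
use the following standard facts \cite[II.4 and II.A]{jantzen}.

Good modules have no higher cohomology. They are closed under extensions,
direct summands, direct limits, cokernels of injections, tensor products,
and restriction to Levi subgroups. In particular, a module with a finite
left resolution by good modules is good. Characters, exterior powers of
standard representations, and coordinate rings of matrix spaces are good.
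Finally, in a good module, the largest submodule whose dominant weights lie
in a given saturated set is good.

\begin{lemma}[Donkin~\cite{donkin}]\label{lem:resolution}
Let $R$ be a polynomial ring on which the group acts linearly, and let $P$
be a finitely generated graded equivariant $R$-module. If $R$ and $P$ are
good, then $P$ has a finite equivariant resolution whose terms are filtered
by modules $R\otimes E$, with $E$ finite-dimensional and good.
\end{lemma}
\begin{proof}
The invariants of a maximal unipotent subgroup in $P$ are finitely
generated over its invariants in $R$ \cite[Section~16]{grosshans}. So for
$E=P_{\le d}$ and $d$ large, the map $R\otimes E\to P$ is surjective and
stays surjective on these invariants. It is then surjective on each
$\Hom(\Delta,-)$, so its kernel is good. We repeat this until the kernel is
free. The lowest degree part $E'$ of that kernel is good and generates a
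submodule $R\otimes E'$ with free and good quotient. Induction on the rank
finishes the proof.
\end{proof}

Each equation in~\eqref{eq:KP} has the form $\Phi\Psi=0$, where
\[
W_j\xrightarrow{\ \Psi=(b_{j-1},\,a_j)\ }W_{j-1}\oplus W_{j+1}
\xrightarrow{\ \Phi=(a_{j-1},\,-b_j)\ }W_j.
\]
Let $u=mj$. Let $\cC$ be the variety of all complexes
$\K^u\to\K^{2u}\to\K^u$, with its action of
$\GL_u\times\GL_{2u}\times\GL_u$, and put $\cO=\K[\cC]$. Let
$\fp\subseteq\cO$ be generated by the maximal minors of $\Phi$.
By~\cite{DCS}, the entries of $\Phi\Psi$ generate the ideal of $\cC$, and
both $\cO$ and $\cO/\fp$ are normal Cohen--Macaulay domains. Their
dimensions are $3u^2$ and $3u^2-1$, so $\cC$ is a complete intersection.
The locus $\cC'$ where both $\Phi$ and $\Psi$ drop rank has dimension
$3u^2-3$.

The determinant of an exact complex is a rational function $f$ on $\cC$.
Up to sign, it is the ratio of a maximal minor of $\Phi$ to the
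complementary minor of $\Psi$. Comparing characters shows that $f$ pulls
back to a non-zero multiple of $f^{\be_j-\be_{j+1}}$ on $Z^\circ$.

\begin{lemma}\label{lem:complexes}
We have $\fp=\cO\cap f\cO$. The modules $\cO$, $\fp$, and $\fq=\cO+f\cO$
are good and maximal Cohen--Macaulay, and they are invertible off $\cC'$.
\end{lemma}
\begin{proof}
The ideal $\fp$ is maximal Cohen--Macaulay because $\cO/\fp$ is
Cohen--Macaulay of codimension one. Where $\Psi$ is injective, $f$ is
regular and generates $\fp$. Where $\Phi$ is surjective, $f^{-1}$ is
regular and $\fp$ is the unit ideal. So the reflexive modules $\fp$ and
$\cO\cap f\cO$ agree off $\cC'$, hence everywhere. Moreover, $\fp$ and
$\fq$ are invertible off $\cC'$, with product $f\cO$. The sequence
\begin{equation}\label{eq:pq}
0\to\fp\to\cO\oplus f\cO\to\fq\to0
\end{equation}
shows that $\fq$ has depth at least two along $\cC'$. Thus $\fq$ is
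reflexive, and $\fq\simeq\Hom(\fp,\cO)$. As $\cO$ is Gorenstein, $\fq$ is
maximal Cohen--Macaulay.

Apply Lemma~\ref{lem:resolution} to the ideal of the origin in the space of
$u\times u$ matrices, and pull back along the flat map
$(\Phi,\Psi)\mapsto\Phi\Psi$. This gives a resolution of $\cO$ as in that
lemma, whose term in degree zero is the polynomial ring itself. So $\cO$ is
good.

Now consider the largest subrepresentation of $\cO$ all of whose weight
vectors have positive degree in every row of $\Phi$. This condition defines
a saturated set of weights, so the subrepresentation is good. It contains
$\fp$. Its elements vanish when a row of $\Phi$ is zero, and hence, by
equivariance, whenever $\Phi$ drops rank. So it equals $\fp$. Finally,
$\fq$ is good by~\eqref{eq:pq}.
\end{proof}

\begin{proposition}\label{prop:CM}
Choose vectors $\rho_j=\pm(\be_j-\be_{j+1})$, disjoint subsets
$A,B\subseteq[n-1]$, and $\nu\in\Z^n$ with $\nu([n])=0$. Put
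\[
h(S)=\nu(S)+\sum_{j\in A}\min(0,\rho_j(S))+\sum_{j\in B}\max(0,\rho_j(S)).
\]
Then $L=\{F\in\K[Z^\circ]\mid v_S(F)\ge-h(S)\text{ for all }S\}$ is a
maximal Cohen--Macaulay $\K[Z]$-module and a good $G$-module. The ideal of
$Z$ in $\K[\A]$ is good as well.
\end{proposition}
\begin{proof}
Multiplying by $f^\nu$, we may assume $\nu=0$. For each $j$, take the
variety $\cC$ of the $j$-th equation, and let $f'=f^{\pm1}$ be the function
corresponding to $f^{-\rho_j}$. Choose the module $\cO\cap f'\cO$ if
$j\in A$, the module $\cO+f'\cO$ if $j\in B$, and $\cO$ otherwise. Up to a
character it is $\fp$, $\fq$, or $\cO$. Adjoining the remaining coordinates
of $\A$ gives a Cohen--Macaulay $\K[\A]$-module $L_j$ of codimension
$(mj)^2$.

Locally, the tensor product of minimal free resolutions of the $L_j$ has
length at most $\sum_j(mj)^2$, which is the codimension of $Z$. It is exact
off $Z$. By the acyclicity lemma~\cite{PS}, the $L_j$ are Tor-independent,
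and $L'=\bigotimes_jL_j$ is a maximal Cohen--Macaulay $\K[Z]$-module.
Hence the tensor product of the resolutions from
Lemma~\ref{lem:resolution} resolves $L'$, and $L'$ is good. When
$A=B=\emptyset$, this resolution can be chosen to start with $\K[\A]$, so
the ideal of $Z$ is good.

It remains to identify $L'$ with $L$. The module $L'$ is reflexive of rank
one, so multiplication embeds it in $\K[Z^\circ]$. Its image lies in $L$ by
Lemma~\ref{lem:valuations}(iii). The differential of $\Phi\Psi$ is not
surjective at points of $\cC'$. Since $Z$ is a normal complete
intersection, no prime divisor of $Z$ maps into $\cC'$. At the generic
point of such a divisor each factor $L_j$ is therefore generated by $1$ or
$f^{-\rho_j}$, whichever has the larger order if $j\in A$ and the smaller
order if $j\in B$. By Lemma~\ref{lem:valuations}(ii), every element of $L$
lies in $L'$ in codimension one. Thus $L=L'$.
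\end{proof}

\section{Modules of covariants}\label{sec:covariants}
In this section we decompose covariants on $Z^\circ$ into summands that
extend to $Z$ after multiplication by some $f^\nu$.

\begin{definition}
A $G$-module $D$ is \emph{admissible} if it is a tensor product of
\begin{itemize}
\item exterior powers of $W_1$, $W_{n-1}$, and $W_n$,
\item integer powers of $\det W_1$ and $\det W_{n-1}$, and
\item at most one further factor $\ext^kW_c$ with $2\le c\le n-2$.
\end{itemize}
It is \emph{abelian at $j$} if $\GL(W_j)$ acts on it by a power of the
determinant.
\end{definition}

Admissible modules are good. Fix one, and let
$M=(\K[Z^\circ]\otimes D)^H$. Through $N$, this is a $G_n$-equivariant
module over $\K[\End(W_n)]$.

\subsection{Six valuations}
Call an integer vector \emph{rising} if it is weakly increasing and its
entries differ by at most one. Call it \emph{falling} if its negative is
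rising. There is exactly one rising vector of given positive length and
given sum. For $p,q\in\Z$, let
\[
\nu^{p,q}=(p,\nu_2,\dots,\nu_{n-1},q),
\]
where $(\nu_2,\dots,\nu_{n-1})$ is rising with sum $-p-q$. Put
\[
M_{p,q}=\{F\in M\mid v_S(F)\ge-\nu^{p,q}(S)\text{ for all }S\}.
\]
By Lemma~\ref{lem:valuations} and normality, $F\in M_{p,q}$ if and only if
$f^{\nu^{p,q}}F$ is regular on $Z$. Among the conditions defining $M_{p,q}$
are the following six:
\begin{align}
v_{\{1\}}(F)&\ge-p,&v_{[2,n]}(F)&\ge p,\label{eq:first}\\
v_{\{n\}}(F)&\ge-q,&v_{[1,n-1]}(F)&\ge q,\label{eq:last}\\
v_{\{1,n\}}(F)&\ge-p-q,&v_{[2,n-1]}(F)&\ge p+q.\label{eq:both}
\end{align}
Let $M_{p,\bullet}\subseteq M$ be defined by~\eqref{eq:first} alone, and
$M_{\bullet,q}$ by~\eqref{eq:last} alone. The next lemma is where we use
that $D$ has at most one factor with $2\le c\le n-2$.

\begin{lemma}\label{lem:six}
The following hold:
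\begin{itemize}
\item[(i)] Conditions \eqref{eq:first}--\eqref{eq:both} define $M_{p,q}$.
\item[(ii)] If $D$ is abelian at $1$, then for each $q$ there is a $p$ with
$M_{\bullet,q}=M_{p,q}$ and $M_{\bullet,q+1}=M_{p,q+1}$.
\item[(iii)] If $D$ is abelian at $n-1$, then for each $p$ there is a $q$
with $M_{p,\bullet}=M_{p,q}$ and $M_{p+1,\bullet}=M_{p+1,q}$.
\item[(iv)] If $D$ is abelian at $1$ and at $n-1$, then $M=M_{p,q}$ for
some $p,q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F\in M$. By $H$-equivariance, the same monomials $z^d\alpha^\gamma$
occur in its pullbacks to $G\times Y$ and to $G_n\times Y$. For such a
monomial, \eqref{eq:weight} shows that $(\gamma_j-\gamma_{j+1})_j$ is a
weight of $\mathbb T$ on $D$. The weights of $\tau_c$ on $\ext^kW_c$ lie in
$\{0,1\}$. Hence $(\gamma_2,\dots,\gamma_{n-1})$ is falling.

Write $\nu=\nu^{p,q}$. The condition for $S$ says that
$d+(\gamma+\nu)(S)\ge0$ for every occurring monomial. It is automatic for
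$S=\emptyset$ and $S=[n]$. Suppose that the entries of $\gamma+\nu$ on a
set $I$ differ by at most one. Then they are all non-negative or all
non-positive. So the minimum of $(\gamma+\nu)(S)$ is attained by a set $S$
that contains $I$ or is disjoint from $I$. The entries of the sum of a
falling and a rising vector do differ by at most one. Taking $I=[2,n-1]$
proves~(i).

In~(ii), let $\GL(W_1)$ act by $\det^\kappa$, so that
$\gamma_1=\gamma_2+\kappa$. On $I=[1,n-1]$, the vector $\gamma+\nu$ is the
sum of the falling vector $(\gamma_2,\gamma_2,\gamma_3,\dots,\gamma_{n-1})$
and
\[
\nu'=(p+\kappa,\nu_2,\dots,\nu_{n-1}).
\]
Choose $p$ so that $\nu'$ is the rising vector with sum $\kappa-q$. Then
$M_{p,q}=M_{\bullet,q}$. Now replace $q$ by $q+1$ and keep $p$. If $\nu'$
was not constant, the new vector is rising. If it was $(w,\dots,w)$, the
new vector is $(w,w-1,w,\dots,w)$. This becomes rising when its first two
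entries are exchanged, and the exchange fixes the falling vector. In both
cases $M_{p,q+1}=M_{\bullet,q+1}$.

In~(iii) we have $\gamma_n=\gamma_{n-1}-\kappa'$ for a fixed $\kappa'$.
Take $I=[2,n]$, and choose $q$ so that $(\nu_2,\dots,\nu_{n-1},q-\kappa')$
is rising for the pair $(p+1,q)$. For the pair $(p,q)$ this vector is
rising or equals $(w,\dots,w,w+1,w)$, and the same argument applies.
In~(iv), take $I=[n]$ and make
$(p+\kappa,\nu_2,\dots,\nu_{n-1},q-\kappa')$ rising.
\end{proof}

A \emph{cell} is a product $\sigma\subseteq\Z^2$ of $\{p\}$ or $\{p,p+1\}$
with $\{q\}$ or $\{q,q+1\}$. Let $M_\sigma$ be the intersection of the
modules $M_{p',q'}$ with $(p',q')\in\sigma$.

\begin{proposition}\label{prop:cells}
For each cell $\sigma$ there is a module $L$ as in
Proposition~\ref{prop:CM} with $M_\sigma=(L\otimes D)^H$.
\end{proposition}
\begin{proof}
Let $\nu=\nu^{p,q}$, and let $k\in[2,n-1]$ be the position of the first
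maximal entry of $(\nu_2,\dots,\nu_{n-1})$. Put $\rho_j=\be_j-\be_{j+1}$
for $j<k$ and $\rho_j=\be_{j+1}-\be_j$ for $j\ge k$. Then
\begin{align*}
\nu^{p+1,q}-\nu&=\be_1-\be_k=\rho_1+\dots+\rho_{k-1},\\
\nu^{p,q+1}-\nu&=\be_n-\be_k=\rho_k+\dots+\rho_{n-1},\\
\nu^{p+1,q+1}-\nu&=
\begin{cases}
\be_1+\be_n-\be_k-\be_{k+1}=\sum_{j\ne k}\rho_j&\text{if }k<n-1,\\
\be_1+\be_n-\be_2-\be_{n-1}=\rho_1+\rho_{n-1}&\text{if }k=n-1.
\end{cases}
\end{align*}
Let $B=[2,n-2]$. For $i,i'\in\{0,1\}$, the vector $\nu^{p+i,q+i'}$ is thus
$\nu+i\rho_1+i'\rho_{n-1}$ plus a sum of distinct $\rho_j$ with $j\in B$.

Let $A\subseteq\{1,n-1\}$ contain $1$ exactly when $(p+1,q)\in\sigma$, and
$n-1$ exactly when $(p,q+1)\in\sigma$. For these data, the function $h$ of
Proposition~\ref{prop:CM} satisfies
\[
h(S)\ge\min_{(p',q')\in\sigma}\nu^{p',q'}(S)
\]
for all $S$. Hence $M_\sigma\subseteq(L\otimes D)^H$. Equality holds in
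this inequality for the six sets in \eqref{eq:first}--\eqref{eq:both},
because they satisfy $\rho_j(S)=0$ for all $j\in B$. So the other
containment follows from Lemma~\ref{lem:six}(i).
\end{proof}

\subsection{Decomposition of $M$}
Consider the closed subsets
\[
\Gamma_1=\{\rank N^{n-1}\le m-2\},\qquad
\Gamma_{n-1}=\{\rank N\le m(n-1)-2\}
\]
of $\End(W_n)$, and write $H^i_\Gamma$ for local cohomology with support in
$\Gamma$.

\begin{lemma}\label{lem:depth}
Let $\sigma$ be a cell. Then $H^i_\Gamma(M_\sigma)=0$ for $i<3$ if $\Gamma$
is $\Gamma_1$ or $\Gamma_{n-1}$, and for $i<4$ if
$\Gamma=\Gamma_1\cap\Gamma_{n-1}$. Moreover, $M_\sigma$ is $G_n$-acyclic.
\end{lemma}
\begin{proof}
Over $\Gamma_1$ we have $\delta_n\le-2$, and over $\Gamma_{n-1}$ we have
$\delta_1\ge2$. Since $\sum\delta_j=0$, either condition gives
$\sum\delta_j^2\ge6$, and both together give $\sum\delta_j^2\ge8$. By
Theorem~\ref{thm:KP}, the preimage of $\Gamma$ in $Z$ has codimension at
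least $3$ or $4$, respectively.

Take $L$ as in Proposition~\ref{prop:cells}. As $L$ is maximal
Cohen--Macaulay, the \v Cech complex of $L\otimes D$ on the equations of
$\Gamma$ is exact in degrees below this codimension. The equations are
$H$-invariant, so the terms of the complex are direct limits of good
$H$-modules. Taking $H$-invariants therefore preserves exactness in this
range. Finally, $H^i(G_n,M_\sigma)=H^i(G,L\otimes D)=0$ for $i>0$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $j\in\{1,n-1\}$. The complement of $\Gamma_j$ is covered by principal
open sets over each of which $\cO_Z\otimes D$ is $H$-equivariantly
isomorphic to $\bigoplus_i\cO_Z\otimes D_i$. Here the $D_i$ are admissible
and abelian at $j$, and their other factors are those of $D$.
\end{lemma}
\begin{proof}
The set $\Gamma_j$ is defined by the minors of size $mj-1$ of
$N^{n-j}=a^{n-j}b^{n-j}$, and this map factors through $W_j$. Where such a
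minor is invertible, $\cO_Z\otimes W_j$ has an $H$-equivariantly trivial
direct summand of rank $mj-1$. Its complement is
$\cO_Z\otimes\det W_j$. Each exterior power of $W_j$ then splits into
copies of the trivial character and of $\det W_j$.
\end{proof}

All the submodules of $M$ defined above by valuations have the form
$(\mathcal F\otimes D)^H$ for a $\K[Z]$-submodule
$\mathcal F\subseteq\K[Z^\circ]$ independent of $D$. They split
simultaneously under the isomorphisms of Lemma~\ref{lem:abelian}. So an
equality between sums of such modules holds for $D$ off $\Gamma_j$ if it
holds for the $D_i$.

Call a sequence $(P_k)_{k\in\Z}$ of equivariant submodules of $M$ a
\emph{chain} if $P_k=P_k^+\cap P_k^-$, where $P_k^+$ increases and $P_k^-$
decreases with $k$.

\begin{lemma}\label{lem:chain}
Let $(P_k)$ be a chain with sum $P$.
\begin{itemize}
\item[(i)] If $H^i_\Gamma$ vanishes on all $P_k$ and $P_k\cap P_{k+1}$ for
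$i<d$, then $H^i_\Gamma(P)=0$ for $i<d-1$.
\item[(ii)] If all $P_k$ and $P_k\cap P_{k+1}$ are $G_n$-acyclic, then so
is $P$, and $P^{G_n}=\sum_kP_k^{G_n}$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $k_0$ and put $Q_k=P_{k_0}+\dots+P_k$. Since $Q_k\subseteq P_k^+$ and
$P_{k+1}\subseteq P_k^-$, we have an exact sequence
\[
0\to P_k\cap P_{k+1}\to Q_k\oplus P_{k+1}\to Q_{k+1}\to0.
\]
Both statements follow for $Q_k$ by induction, and for $P$ by passing to
the direct limit.
\end{proof}

\begin{theorem}\label{thm:sum}
For every admissible $D$ we have
\[
M=\sum_{p,q}M_{p,q}\qquad\text{and}\qquad
M^{G_n}=\sum_{p,q}M_{p,q}^{G_n}.
\]
\end{theorem}
\begin{proof}
Let $\Gamma$ be one of the three sets in Lemma~\ref{lem:depth}. Since $M$
consists of functions on $Z^\circ$, we have $H^0_\Gamma(M)=0$. The long
exact sequence of local cohomology then gives:
\begin{itemize}
\item[($*$)] If submodules $P\subseteq P'$ of $M$ agree off $\Gamma$ and
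$H^1_\Gamma(P)=0$, then $P=P'$.
\end{itemize}
By Lemma~\ref{lem:six}(i), the sequences $(M_{p,q})_p$ and
$(M_{p,q}\cap M_{p,q+1})_p$ are chains for each $q$. So are
$(M_{\bullet,q})_q$ and the sequences with the roles of $p$ and $q$
exchanged.

First we show that
\begin{equation}\label{eq:rows}
M_{\bullet,q}=\sum_pM_{p,q},\qquad
M_{\bullet,q}\cap M_{\bullet,q+1}=\sum_p(M_{p,q}\cap M_{p,q+1}).
\end{equation}
These equalities hold when $D$ is abelian at $1$, by
Lemma~\ref{lem:six}(ii). Hence they hold off $\Gamma_1$ for every $D$. By
Lemmas~\ref{lem:depth} and~\ref{lem:chain}, $H^1_{\Gamma_1}$ vanishes on
both right-hand sides. So ($*$) proves~\eqref{eq:rows}. In the same way,
Lemma~\ref{lem:six}(iii) and $\Gamma_{n-1}$ give
$M_{p,\bullet}=\sum_qM_{p,q}$. Thus $\Sigma=\sum_{p,q}M_{p,q}$ is the sum
of the chain $(M_{\bullet,q})_q$, and also of the chain
$(M_{p,\bullet})_p$.

Next suppose that $D$ is abelian at $1$. By Lemma~\ref{lem:six}(ii), the
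modules in~\eqref{eq:rows} are of the form $M_\sigma$. Hence
$H^1_{\Gamma_{n-1}}(\Sigma)=0$ by Lemmas~\ref{lem:depth}
and~\ref{lem:chain}. Off $\Gamma_{n-1}$ we have $\Sigma=M$, by
Lemmas~\ref{lem:abelian} and~\ref{lem:six}(iv). So $\Sigma=M$ by~($*$).
Using the other chain and $\Gamma_1$, we get the same conclusion when $D$
is abelian at $n-1$.

Now let $D$ be arbitrary, and put $\Gamma=\Gamma_1\cap\Gamma_{n-1}$. By the
previous paragraph and Lemma~\ref{lem:abelian}, we have $\Sigma=M$ off
$\Gamma$. The functors $H^i_\Gamma$ vanish on every $M_\sigma$ for $i<4$.
By Lemma~\ref{lem:chain}(i), they vanish on the modules in~\eqref{eq:rows}
for $i<3$, and then on $\Sigma$ for $i<2$. So $\Sigma=M$ by~($*$).

Finally, apply Lemma~\ref{lem:chain}(ii) to the two sums
in~\eqref{eq:rows}, and then to $M=\sum_qM_{\bullet,q}$. This gives the
statement on $G_n$-invariants.
\end{proof}

\section{Radical shuffle ideals}\label{sec:radical}
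We now turn covariants on $Z$ into invariant subspaces of $V$. For this we
use the following theorem, which holds in every characteristic and allows
oriented cycles.

\begin{theorem}[Domokos and Zubkov~\cite{DZ}]\label{thm:DZ}
The semi-invariant polynomials on a representation space of a quiver are
spanned by determinants of square block matrices of the following kind. The
block rows and block columns are labeled by vertices, with repetitions
allowed. Each block is a linear combination of paths, possibly trivial,
from the vertex of its column to the vertex of its row.
\end{theorem}

\begin{theorem}\label{thm:span}
Let $n\ge\max(3,\lambda_1)$, and suppose that at most one part of $\lambda$
lies in $[2,n-2]$. Then $\Omega_{\ell,m}$ is spanned by the vectors
$\omega_U^{\otimes m}$ with $U\subseteq V$ invariant of dimension $\ell$.
\end{theorem}
\begin{proof}
We use the multi-grading with one degree for each Jordan block, as is done
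for eigenvectors in~\cite[Section~3]{AEKP}. The piece of
$\ext^{m\ell}(V\otimes\K^m)$ of multi-degree $\boldsymbol k=(k_1,\dots,k_r)$
is
\[
E_{\boldsymbol k}=\bigotimes_i\ext^{k_i}W_{\lambda_i},
\qquad\text{where }\sum_ik_i=m\ell.
\]
The torus that rescales the blocks commutes with $T$ and with $\GL_m(J_n)$.
So $\Omega_{\ell,m}$ and the span $\Omega'$ of the $\omega_U^{\otimes m}$
are both multi-graded, and clearly $\Omega'\subseteq\Omega_{\ell,m}$.

Let $\omega\in\Omega_{\ell,m}\cap E_{\boldsymbol k}$. By the assumption on
$\lambda$, the module $D=E_{\boldsymbol k}\otimes(\det W_1)^{-\ell}$ is
admissible. The stabilizer of $\zeta$ fixes $\omega\in D$, so
$F(g\zeta)=g\omega$ defines an element $F\in M^{G_n}$ with
$F(\zeta)=\omega$. By Theorem~\ref{thm:sum}, we may assume that $F$ lies in
some $M_{p,q}^{G_n}$. Then $f^{\nu^{p,q}}F$ is a morphism
$Z\to E_{\boldsymbol k}$ that is $G$-equivariant up to a character. Since
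the ideal of $Z$ is good, it extends to a morphism
$\widetilde F:\A\to E_{\boldsymbol k}$ with the same equivariance. We have
$\widetilde F(\zeta)=\omega$.

For each $i$ with $k_i>0$, add to the quiver of $\A$ a vertex with space
$\K^{k_i}$ and an arrow $\varphi_i:W_{\lambda_i}\to\K^{k_i}$. The function
$\bigl(\bigotimes_i\ext^{k_i}\varphi_i\bigr)(\widetilde F)$ is a
semi-invariant of the enlarged quiver, with weight $\det$ at each new
vertex. By Theorem~\ref{thm:DZ}, it is a combination of non-zero
determinants $\det\Theta$ of the same weight.

The new vertices are sinks. So the copies of $\K^{k_i}$ in the source of
$\Theta$ map only to the copies of $\K^{k_i}$ in the target, by an
injective matrix of scalars. They can therefore be canceled. By the weight
condition, exactly one copy of $\K^{k_i}$ then remains in the target.

At $\zeta$, every path from $W_i$ to $W_j$ is the tensor product of a
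$\K[t]$-linear map $J_i\to J_j$ with the identity of $\K^m$. Hence there
are finite-dimensional $\K[t]$-modules $P,Q$ and homomorphisms
$\psi:P\to Q$ and $\chi:P\to V$ such that $\Theta$ becomes
\[
\bigl(\psi\otimes1,\ \varphi\circ(\chi\otimes1)\bigr):\
P\otimes\K^m\longrightarrow(Q\otimes\K^m)\oplus\bigoplus_i\K^{k_i},
\qquad\varphi=\bigoplus_i\varphi_i.
\]
Comparing dimensions gives $\dim P-\dim Q=\ell$. The determinant of this
map is zero unless $\psi$ is surjective and $\chi$ is injective on
$\ker\psi$. In that case $U=\chi(\ker\psi)$ is an invariant subspace of
dimension $\ell$, and the determinant is a constant multiple of
$\det(\varphi|_{U\otimes\K^m})$. This is the value of
$\bigotimes_i\ext^{k_i}\varphi_i$ on the component of
$\omega_U^{\otimes m}$ in $E_{\boldsymbol k}$.

The functionals $\bigotimes_i\ext^{k_i}\varphi_i$ span the dual of
$E_{\boldsymbol k}$. So $\omega$ is a combination of such components. They
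lie in $\Omega'$, because $\Omega'$ is multi-graded.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a nilpotent matrix of Jordan type $\lambda$ over an arbitrary
field. The following conditions are equivalent:
\begin{itemize}
\item[(i)] At most one index $i$ satisfies $2\le\lambda_i\le\lambda_1-2$.
\item[(ii)] The ideal $I_{\lambda,\ell}$ is radical for every $\ell$.
\item[(iii)] The scheme $X_{\lambda,\ell}$ is reduced for every $\ell$.
\item[(iv)] The scheme $X_{\lambda,\lambda_1}$ is reduced.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:span} with $n=\max(3,\lambda_1)$ and
Proposition~\ref{prop:dual} show that (i) implies~(ii). Clearly (ii)
implies~(iii), and (iii) implies~(iv). If (i) fails, then so does~(iv), by
Proposition~\ref{prop:nonreduced} with $a=\ell=\lambda_1$.
\end{proof}

\begin{example}
Condition~(i) holds for all hooks, for all matrices with two Jordan blocks,
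and whenever $T^3=0$. It holds for $(7,7,6,6,3,1,1)$ and fails for
$(7,7,6,6,3,2)$. The only partition of an integer at most $8$ that violates
it is $(4,2,2)$, in agreement with the computations in~\cite{HNSS}. For
blocks of equal size the zero set is irreducible \cite[Section~4]{HNSS}, so
the ideal is prime, as conjectured there.
\end{example}

\begin{corollary}\label{cor:fixed}
Let $1\le\ell\le\lambda_1$. If at most one part of $\lambda$ lies in
$[2,\ell-2]$, then $I_{\lambda,\ell}$ is radical. Otherwise
$X_{\lambda,\ell}$ is not reduced.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:truncate} we may assume $\lambda_1=\ell$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The duality between $\ell$ and $\dim V-\ell$ \cite[Section~2]{HNSS} gives
the corresponding criterion for $\ell\ge\dim V-\lambda_1$. For a type that
violates~(i), we do not determine which individual values of $\ell$ between
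these two ranges give a reduced scheme.
\end{remark}

We close with a statement on matrix equations. Without $B$, $w$, and $C$,
it is the conjecture of Pappas and Rapoport proved in~\cite{weyman,MWY2}.

\begin{corollary}
Let $A$ be an $\ell\times\ell$ matrix of variables. Let $B$ and $C$ be
matrices of further variables with $\ell$ columns, and let $w$ be a single
row of further variables. For $1\le c\le n$, the equations
\[
\det(s-A)=s^\ell,\qquad A^n=0,\qquad BA^{n-1}=0,\qquad wA^c=0,\qquad CA=0
\]
define a reduced affine scheme over every field.
\end{corollary}
\begin{proof}
Let $\lambda$ have $\ell$ parts $n$, one part $n-1$ for each row of $B$,
one part $c$, and one part $1$ for each row of $C$. Then
$X_{\lambda,\ell}$ is reduced by Theorem~\ref{thm:main}. By
\cite[Section~2.2]{MWY2}, it represents the invariant subbundles on which
$T$ has characteristic polynomial $s^\ell$. The frame bundle of its
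tautological bundle is therefore reduced. It parametrizes matrices $A$ with
this characteristic polynomial, together with a fiberwise injective
$\K[t]$-linear map $(\K^\ell,A)\to V$.

Taking the coefficient of $t^{j-1}$ identifies a $\K[t]$-linear map
$(\K^\ell,A)\to J_j$ with a row vector killed by $A^j$. Consider the open
set where the rows belonging to the first $\ell$ parts form an invertible
matrix. It is the product of $\GL_\ell$ with the scheme in the statement,
which is thus reduced.
\end{proof}

\end{document}
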